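\documentclass{article}
\usepackage{parskip}
\usepackage[margin=1.4in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tr}{{\tt tr}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}

\title{A Stopping-Time Proof of the Error Bound for\\
Stochastic Chebyshev Approximation of Spectral Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The trace of a function of a large symmetric matrix can be estimated by
combining Chebyshev interpolation with Hutchinson's method. Han, Malioutov,
Avron and Shin proved a relative error guarantee for this algorithm, taking as
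given a concentration inequality and an interpolation bound. We give a short
proof of their theorem that takes neither as given. When the random signs are
revealed one coordinate at a time, the sampling error is a martingale whose
next step is controlled by its current value. Stopping it at the error
tolerance bounds both tails at once, with no Gaussian comparison and no moment
computation. The hypotheses and the polynomial degree are unchanged, and the
constant in the sampling number drops from $54$ to $16(1+\varepsilon)$.
\end{abstract}

\section{Introduction}

Let $A\in\R^{d\times d}$ be symmetric with eigenvalues
$\lambda_1,\dots,\lambda_d$, and let $f$ be a real function. The quantity to be
estimated is the \emph{spectral sum}
\[
\Sigma_f(A)=\tr(f(A))=\sum_{i=1}^d f(\lambda_i).
\]
The choices $f(x)=\log x$, $1/x$ and $\exp(x)$ give the log-determinant, the
trace of the inverse and the Estrada index. When $d$ is too large to factor
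$A$, one looks for an estimate that uses only matrix-vector products.

Han, Malioutov, Avron and Shin~\cite{HMAS} replace $f$ by a Chebyshev
interpolant $p_n$ of degree $n$ and average $\bv^\top p_n(A)\bv$ over $m$ random
sign vectors $\bv$. Their main theorem \cite[Theorem~5]{HMAS} says that, for
analytic $f$ bounded away from zero, a choice of $m$ and $n$ independent of $d$
gives relative error $\varepsilon$ with probability at least $1-\zeta$. The goal
of this paper is a simpler proof of that theorem, with all of its ingredients
included.

\subsection{Contributions}

We prove the theorem at full strength (Theorem~\ref{thm:main}). Apart from
elementary linear algebra, the proof uses Cauchy's estimate for Laurent
coefficients, the Cauchy--Schwarz inequality, Markov's inequality, and
$\cosh y\le e^{y^2/2}$.

The simplification is in the probabilistic step (Lemma~\ref{lem:trace}). The
difficulty there is that $\bv^\top B\bv$ is quadratic in the signs, so the usual
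proofs have to estimate the exponential moment of a square. We avoid this.
Once the earlier coordinates are known, the quadratic form is linear in the
next one. For positive semi-definite $B$, Cauchy--Schwarz bounds the
coefficient of that coordinate by the part of the form already revealed. This
part is bounded until the error first exceeds the tolerance, and we stop at
that moment. Only exponential moments of single signs are then needed. One
computation covers both tails, every rank and every tolerance.

We apply this bound to $f(A)$, whereas \cite{HMAS} work with $p_n(A)$. This
removes their positivity lemma for $p_n$, as well as the conversion of errors
relative to $\tr(p_n(A))$ into errors relative to $\Sigma_f(A)$. The same
argument covers their test for positive definiteness, for which they needed a
separate analysis.

\subsection{Related Work}

The proof in \cite{HMAS} imports the tail bound of Roosta-Khorasani and
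Ascher~\cite{RA} for Hutchinson's estimator~\cite{Hut}, which sharpened that of
Avron and Toledo~\cite{AT}. Roosta-Khorasani and Ascher diagonalize the matrix,
reduce to rank one by Jensen's inequality, and invoke estimates of
Achlioptas~\cite{Ach}. These treat the upper tail by comparison with a Gaussian
and the lower tail through a fourth moment. The comparison can be shortened by
linearizing the square with an auxiliary Gaussian, as in Hsu et
al.~\cite{HKZ}; it still leads to a chi-square generating function, which must
be estimated within its range of finiteness. Skorski~\cite{Sko} uses
hypercontractivity instead. Cortinovis and Kressner~\cite{CK} use logarithmic
Sobolev inequalities, and obtain matrix-dependent bounds that are often much
stronger than ours. Our proof needs none of these steps.

The argument closest to Lemma~\ref{lem:trace} is Li's analysis of sequential
random projections~\cite{Li}. Li also expands a squared norm one term at a time
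and stops when the error becomes large, so that idea is not ours. The setting
there allows adaptively chosen scalar weights, and corresponds to rank one
here. Its threshold moves with time, and the proof ends with a self-normalized
inequality, obtained by the method of mixtures, that costs a logarithm of the
number of steps. We use a fixed threshold. This makes the variance bound
deterministic, so that Azuma's elementary argument~\cite{Azu} suffices and no
logarithm appears. Cauchy--Schwarz for the form $B$ then handles all ranks.

The other two steps are known. Applying the tail bound to $f(A)$ is how Ubaru
et al.~\cite{UCS} analyze Lanczos quadrature; see also \cite{CK,CTU}. Together
with \cite{RA}, this already lowers the constant $54$ to $24$, so what we claim
is the proof rather than the constant. The interpolation bound and its proof by
aliasing are classical \cite{Tre,XCW}. We include that proof, working directly
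from the coefficients that the algorithm computes.

\subsection{Organization}

Section~\ref{sec:prelim} proves the interpolation bound and the tail bound.
Section~\ref{sec:main} describes the algorithm and deduces the main theorem.
Section~\ref{sec:app} turns to applications and is not needed for that proof.

\section{Preliminaries}\label{sec:prelim}

We assume that the eigenvalues of $A$ lie in a known interval $[a,b]$ with
$a<b$. The map $g(x)=\frac{b-a}{2}x+\frac{b+a}{2}$ sends $[-1,1]$ onto $[a,b]$.
For $\rho>1$, let $E_\rho$ be the interior of the ellipse with foci $\pm1$ whose
semi-axes have sum $\rho$. It is the image of the annulus $1/\rho<|w|<\rho$
under $w\mapsto(w+w^{-1})/2$.

\subsection{Function Approximation using Chebyshev Interpolation}

The Chebyshev polynomials satisfy $T_j(\cos\theta)=\cos j\theta$. Put $N=n+1$,
$\theta_l=\pi(l+\frac12)/N$ and $x_l=\cos\theta_l$. The degree $n$ Chebyshev
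interpolant $p_n$ of $f$ on $[a,b]$ is defined by
\begin{equation}\label{eq:cheb}
p_n(g(x))=\sum_{j=0}^n c_jT_j(x),\qquad
c_j=\frac{2-\mathbf{1}_{\{j=0\}}}{N}\sum_{l=0}^{n}f(g(x_l))\,T_j(x_l).
\end{equation}

\begin{lemma}\label{lem:cheb}
If $f\circ g$ is analytic with $|f\circ g|\le U$ on $E_\rho$, then
\[
\max_{[a,b]}|f-p_n|\le\frac{4U}{(\rho-1)\rho^n}.
\]
\end{lemma}

\begin{proof}
The function $F(w)=f\big(g(\frac{w+w^{-1}}2)\big)$ is analytic and bounded by
$U$ on the annulus. By Cauchy's estimate,
$F(w)=\sum_{k\in\mathbb Z}\gamma_kw^k$ with $|\gamma_k|\le U\rho^{-|k|}$.

Write $\langle\cdot\rangle$ for the average over the $2N$ points
$\omega=e^{\pm\mathrm i\theta_l}$, $0\le l\le n$, which are the roots of
$\omega^{2N}=-1$. For $w=e^{\mathrm i\theta}$, definition \eqref{eq:cheb} reads
\[
p_n(g(\cos\theta))=\sum_{|j|\le n}\langle F(\omega)\omega^{-j}\rangle w^j
=\sum_{k\in\mathbb Z}\gamma_kq_k,
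\quad\text{where }
q_k=\sum_{|j|\le n}\langle\omega^{k-j}\rangle w^j .
\]
The geometric sum $\langle\omega^r\rangle$ is $(-1)^{r/(2N)}$ if $2N$ divides
$r$, and $0$ otherwise. Since $j$ runs over fewer than $2N$ consecutive
integers, at most one term of $q_k$ is non-zero. So $|q_k|\le1$ for all $k$, and
$q_k=w^k$ for $|k|\le n$. Therefore
\[
|(f-p_n)(g(\cos\theta))|=\Big|\sum_{|k|>n}\gamma_k(w^k-q_k)\Big|
\le4U\sum_{k>n}\rho^{-k}=\frac{4U}{(\rho-1)\rho^n}.\qedhere
\]
\end{proof}

\subsection{Stochastic Trace Estimation by a Stopped Martingale}

Let $\bv^{(1)},\dots,\bv^{(m)}$ be independent and uniform on $\{-1,+1\}^d$.
Hutchinson's estimator of $\tr(B)$ is
\[
\tr_m(B)=\frac1m\sum_{i=1}^m\bv^{(i)\top}B\,\bv^{(i)} .
\]

\begin{lemma}\label{lem:trace}
If $B\in\R^{d\times d}$ is symmetric positive semi-definite and $t>0$, then
\[
\Pr\big(|\tr_m(B)-\tr(B)|>t\,\tr(B)\big)\le2\exp\Big(-\frac{mt^2}{4+8t}\Big).
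\]
\end{lemma}

\begin{proof}
The case $B=0$ is trivial, so scale $B$ to have trace $1$. Let $\bu_k^{(i)}$ be
$\bv^{(i)}$ with all coordinates after the $k$-th set to zero, and put
\[
s_k=B_{11}+\dots+B_{kk},\qquad
M_k=\frac1m\sum_{i=1}^m\bu_k^{(i)\top}B\,\bu_k^{(i)}-s_k .
\]
Then $M_0=0$, and $M_d=\tr_m(B)-1$ is the error. Since
$\bu_k^{(i)}=\bu_{k-1}^{(i)}+v_k^{(i)}\be_k$, where $\be_k$ is the $k$-th unit
vector and $(v_k^{(i)})^2=1$,
\[
M_k-M_{k-1}=\sum_{i=1}^m\xi_{ki}\,v_k^{(i)},
\quad\text{where }\xi_{ki}=\frac2m\,\be_k^\top B\,\bu_{k-1}^{(i)} .
\]
The Cauchy--Schwarz inequality $(\be_k^\top B\bu)^2\le B_{kk}\,\bu^\top B\bu$
gives
\begin{equation}\label{eq:self}
\sum_{i=1}^m\xi_{ki}^2\le\frac4m\,B_{kk}\,(s_{k-1}+M_{k-1}).
\end{equation}

Let $\tau$ be the first $k$ with $|M_k|>t$, or $\tau=d$ if there is none. Then
$|M_d|>t$ implies $|M_\tau|>t$, and $M_\tau=D_1+\dots+D_d$ with
$D_k=\mathbf 1_{\{k\le\tau\}}(M_k-M_{k-1})$. Write $\E_{k-1}$ for the
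expectation given the first $k-1$ coordinates of all $m$ vectors. These
coordinates determine the $\xi_{ki}$ and the event $\{k\le\tau\}$, and on that
event $M_{k-1}\le t$. So $\cosh y\le e^{y^2/2}$ and \eqref{eq:self} give, for
every real $\mu$,
\[
\E_{k-1}\,e^{\mu D_k}
=\prod_{i=1}^m\cosh\big(\mu\,\mathbf 1_{\{k\le\tau\}}\xi_{ki}\big)
\le\exp\Big(\frac{2\mu^2}{m}B_{kk}(s_{k-1}+t)\Big).
\]
The right side is not random. Apply this for $k=d,d-1,\dots,1$ in turn. Since
$\sum_kB_{kk}=1$ and $\sum_kB_{kk}s_{k-1}=\sum_{j<k}B_{jj}B_{kk}\le\frac12$, we
obtain
\[
\E\,e^{\mu M_\tau}\le e^{\mu^2(1+2t)/m}.
\]
Markov's inequality with $\mu=\pm mt/(2+4t)$ now bounds each of
$\Pr(M_\tau>t)$ and $\Pr(M_\tau<-t)$ by $e^{-mt^2/(4+8t)}$.
\end{proof}

\section{Approximating Spectral Sums}\label{sec:main}

\subsection{Algorithm Description}

\textbf{Algorithm~\ref{alg:main}} is the method of \cite{HMAS}. The recurrence
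$T_{j+1}(x)=2xT_j(x)-T_{j-1}(x)$ shows that $\bw_j=T_j(\widetilde A)\bv^{(i)}$,
so the output is $\Gamma=\tr_m(p_n(A))$.

\begin{algorithm}[ht]
\caption{Stochastic Chebyshev approximation of $\Sigma_f(A)$ \cite{HMAS}}
\label{alg:main}
\begin{algorithmic}
\STATE \textbf{Input:} $A$, $[a,b]$, $f$, sampling number $m$, degree $n$
\STATE Compute $c_0,\dots,c_n$ from \eqref{eq:cheb}; let
  $\widetilde A=g^{-1}(A)$ and $\Gamma\leftarrow0$
\FOR{$i=1$ \textbf{to} $m$}
\STATE Draw $\bv^{(i)}$ uniformly from $\{-1,+1\}^d$
\STATE $\bw_0\leftarrow\bv^{(i)}$, \ $\bw_1\leftarrow\widetilde A\bw_0$, \ and
  $\bw_{j+1}\leftarrow2\widetilde A\bw_j-\bw_{j-1}$ for $1\le j<n$
\STATE $\Gamma\leftarrow\Gamma+\frac1m\sum_{j=0}^nc_j\,\bv^{(i)\top}\bw_j$
\ENDFOR
\STATE \textbf{Output:} $\Gamma$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{theorem}\label{thm:main}
Let $A$ be symmetric with eigenvalues in $[a,b]$, and assume that
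\begin{itemize}
\item $f$ is non-negative on $[a,b]$, or non-positive on $[a,b]$;
\item $f\circ g$ is analytic with $|f\circ g|\le U$ on $E_\rho$;
\item $|f|\ge L>0$ on $[a,b]$.
\end{itemize}
Let $\varepsilon,\zeta\in(0,1)$. If
\[
m\ge16(1+\varepsilon)\,\varepsilon^{-2}\log(2/\zeta)
\qquad\text{and}\qquad
n\ge\log\Big(\frac{8}{\varepsilon(\rho-1)}\frac UL\Big)\Big/\log\rho,
\]
then the output $\Gamma$ of \textbf{Algorithm~\ref{alg:main}} satisfies
\[
\Pr\big(|\Sigma_f(A)-\Gamma|\le\varepsilon\,|\Sigma_f(A)|\big)\ge1-\zeta .
\]
\end{theorem}

Theorem~5 of \cite{HMAS} is this statement under the stronger requirement
$m\ge54\,\varepsilon^{-2}\log(2/\zeta)$.

\begin{proof}
Replacing $f$ by $-f$ if necessary, assume $f\ge L$ on $[a,b]$. Then $f(A)$ is
positive definite and $\Sigma_f(A)\ge dL$. Every sign vector has squared length
$d$, so for every outcome
\begin{equation}\label{eq:det}
|\Gamma-\tr_m(f(A))|\le d\,\|p_n(A)-f(A)\|_2\le d\max_{[a,b]}|f-p_n| .
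\end{equation}
By Lemma~\ref{lem:cheb} and the choice of $n$, this is at most
$\frac\varepsilon2dL\le\frac\varepsilon2\Sigma_f(A)$. By Lemma~\ref{lem:trace}
with $B=f(A)$ and $t=\varepsilon/2$,
\[
|\tr_m(f(A))-\Sigma_f(A)|\le\frac\varepsilon2\Sigma_f(A)
\]
except with probability at most
$2\exp\big(-m\varepsilon^2/(16+16\varepsilon)\big)\le\zeta$. Adding the two
errors proves the theorem.
\end{proof}

\section{Applications}\label{sec:app}

In \cite{HMAS}, the main theorem is applied to the log-determinant, the trace
of the inverse, the Estrada index and the Schatten norms.
Theorem~\ref{thm:main} can take its place in each of these. Their test for
positive definiteness uses a function that comes very close to zero, and is
analyzed separately, by shifting $p_n(A)$ to make it semi-definite. Our proof
never needs $p_n$ to have a sign, so it covers this test directly. The
following corollary implies \cite[Theorem~11]{HMAS}, which asks for
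$m\ge24\log(2/\zeta)$ and a slightly larger degree.

\begin{corollary}
Given $\varepsilon,\zeta\in(0,1)$, put $\alpha=\log(16d)/\varepsilon$ and
$\rho=1+\pi/(4\alpha)$. Run \textbf{Algorithm~\ref{alg:main}} with
\begin{itemize}
\item $[a,b]=[-1,1]$, a symmetric $A$ with eigenvalues in this interval, and
  $f(x)=\frac12(1-\tanh\alpha x)$;
\item $m\ge21\log(2/\zeta)$ and $n\ge\log(256\alpha d/\pi)/\log\rho$.
\end{itemize}
Then, with probability at least $1-\zeta$, we have $\Gamma<\frac14$ if
$\lambda_{\min}(A)\ge\varepsilon/2$, and $\Gamma\ge\frac14$ if
$\lambda_{\min}(A)\le-\varepsilon/2$.
\end{corollary}

\begin{proof}
Write $f(z)=1/(1+e^{2\alpha z})$. On $E_\rho$ we have
$|\operatorname{Im}z|\le(\rho-\rho^{-1})/2\le\pi/(4\alpha)$. Hence
$\operatorname{Re}e^{2\alpha z}\ge0$, and $f$ is analytic with $|f|\le1$ there.
Lemma~\ref{lem:cheb} and \eqref{eq:det} give
$|\Gamma-\tr_m(f(A))|\le\frac1{16}$. As $f>0$ on $[-1,1]$,
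Lemma~\ref{lem:trace} with $t=\frac23$ shows that, with probability at least
$1-\zeta$,
\[
\tfrac13\Sigma_f(A)-\tfrac1{16}\le\Gamma\le\tfrac53\Sigma_f(A)+\tfrac1{16}.
\]
The function $f$ is decreasing, with
$f(\varepsilon/2)=1-f(-\varepsilon/2)=1/(1+16d)$. If
$\lambda_{\min}(A)\ge\varepsilon/2$, then $\Sigma_f(A)\le\frac1{16}$, so
$\Gamma\le\frac16$. If $\lambda_{\min}(A)\le-\varepsilon/2$, then
$\Sigma_f(A)\ge\frac{15}{16}$, so $\Gamma\ge\frac14$.
\end{proof}

\section{Conclusion}

The guarantee of Han et al.\ follows from two short estimates. Aliasing bounds
the interpolation error for every choice of signs. The sampling error bounds
its own increments through \eqref{eq:self}, so after stopping it can be handled
like a sum of independent signs. The resulting tail bound depends on the matrix
only through its trace, which is all the theorem requires; it does not recover
the finer dependence on the spectrum obtained in \cite{CK}.

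\end{document}
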